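\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Pfaffian Separation for Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trek separation determines the generic rank of the covariance matrix between two sets of variables in a Gaussian graphical model. We prove the corresponding theorem for any number of sets. Their cross-covariances form a skew-symmetric matrix, and half of its generic rank is both the maximum size of a linkage and the minimum capacity of a barrier in an associated graph. The theorem applies to undirected graphs and to linear structural equation models with hidden variables, feedback and correlated errors, and it contains Mader's disjoint paths theorem. The resulting Pfaffian constraints can be present when no minor vanishes. We prove that they generate the vanishing ideal of every binary latent tree model whose vertices are Gaussian vectors of arbitrary dimensions. As a consequence, the initial ideals of Pfaffian ideals studied by Sullivant and Long are the ideals of latent trees with vector-valued hidden variables.
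\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{Gaussian graphical model} is a set of covariance matrices $\Sigma=(\sigma_{ij})$ parametrized by a graph. Its \emph{vanishing ideal} consists of the polynomials in the covariances of the observed variables that are zero on the whole model. These constraints are used to tell one graph from another, and a basic problem is to read them off from the graph. For minors, this was done by Sullivant, Talaska and Draisma. A \emph{trek} from $i$ to $j$ is a pair of directed paths with a common source, ending at $i$ and $j$ respectively.

\begin{thm}\cite[Theorem 2.8]{STD}
\label{thm:trek}
For a directed acyclic graph, the generic rank of the submatrix $\Sigma_{A,B}$ is the minimum of $|C_A|+|C_B|$ over all vertex sets $C_A,C_B$ such that every trek from $A$ to $B$ meets $C_A$ in its first path or $C_B$ in its second.
\end{thm}

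There are versions for undirected and mixed graphs \cite{STD} and for graphs with directed cycles \cite{DST}. Less is known about other constraints. Restricted trek separation explains certain nested determinants \cite{DRW}, and trek separation in subgraphs certifies that certain block determinants are nonzero \cite{SD}. Multi-trek separation \cite{RS} concerns cumulants of higher order, which are zero for Gaussian variables.

A second line of work starts from trees. Let $\T$ be a binary tree whose leaves $1,\dots,n$ are numbered in circular order, and let $\omega_{ij}$ be the distance from $i$ to $j$ for some positive edge lengths. Let $I_{2,n}$ be the Pl\"ucker ideal in the variables $p_{ij}$, $i<j$. Its initial ideal $J_\T=in_\omega(I_{2,n})$ is toric \cite{SpS}, and Sullivant showed that it is the ideal of the Gaussian tree model with hidden interior vertices \cite{Sul}. The $r$-secant ideal $I_{2,n}^{\{r\}}$ is generated by the Pfaffians of size $2r+2$, so the following would give the equations for sums of $r$ such covariance matrices.

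\begin{conj}\cite[Conjecture 7.10]{Sul}
\label{conj:sul}
For all $\T$ and $r$, we have $in_\omega(I_{2,n}^{\{r\}})=J_\T^{\{r\}}$.
\end{conj}

Long \cite{Long} found counterexamples for each $r\geq2$, and proved that for $r=2$ equality holds exactly when $\T$ has at most four cherries. He also proved that $in_\omega(I_{2,n}^{\{r\}})$ is always prime. It is natural to ask which models these prime ideals define, and why their generators vanish there.

In this paper we show that those generators are instances of a general kind of constraint, which has its own separation theorem. Let $\A=(A_1,\dots,A_k)$, $k\geq 2$, be sets of variables, not necessarily disjoint. Fix distinct numbers $t_1,\dots,t_k$ and form the skew-symmetric block matrix
$$M(\A)=\big((t_b-t_a)\,\Sigma_{A_a,A_b}\big)_{1\leq a,b\leq k}.$$
For two sets, its rank is twice the rank of $\Sigma_{A_1,A_2}$. For three sets, a simultaneous rescaling of rows and columns over $\cc$ turns it into
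\begin{equation}
\label{eq:three}
\begin{pmatrix}
0&\Sigma_{A_1,A_2}&\Sigma_{A_1,A_3}\\
-\Sigma_{A_2,A_1}&0&\Sigma_{A_2,A_3}\\
-\Sigma_{A_3,A_1}&-\Sigma_{A_3,A_2}&0
\end{pmatrix}.
\end{equation}

In Section \ref{sec:patterns} we attach to each model an undirected graph called its \emph{pattern}. A \emph{linkage} is a system of disjoint paths in the pattern, each joining two different sets of $\A$, whose complement satisfies a matching condition. A \emph{barrier} is a separator whose \emph{capacity} includes parity terms. Our main result is the following.

\begin{thm}[Pfaffian separation]
\label{thm:main}
Consider the Gaussian model of an undirected graph, or of a graph with directed and bidirected edges, where directed cycles are allowed. For every $\A$, the following numbers are equal:
\begin{enumerate}
\item half of the generic rank of $M(\A)$ on the model;
\item the maximum number of paths in a linkage;
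\item the minimum capacity of a barrier.
\end{enumerate}
In particular, the Pfaffians of size $2m+2$ of $M(\A)$ all vanish on the model if and only if there is a barrier of capacity at most $m$.
\end{thm}

For $k=2$ this computes the rank in Theorem \ref{thm:trek}. For $k\geq3$ it gives constraints that trek separation cannot detect: Example \ref{ex:tripod} describes models of arbitrarily large codimension on which no minor vanishes.

For undirected graphs, the equality of (2) and (3) is Mader's theorem on disjoint paths \cite{Mad}, which we do not assume. Lov\'asz derived Mader's theorem from matroid matching \cite{Lov80}. The device of placing a plane at each vertex and a line at each terminal comes from Schrijver's linear form of that reduction \cite[Chapter 73]{Sch}. Pfaffians of matrices shaped like \eqref{eq:three} were used by Kenyon and Wilson to count groves in planar networks \cite{KW}.

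Our second theorem shows that these constraints are complete for binary latent trees. Let $\T$ be a tree with a Gaussian vector of dimension $d_v\geq1$ at each vertex $v$, such that the joint distribution is Markov with respect to $\T$. The leaves are observed and the other vertices are hidden; we assume there is at least one hidden vertex. Let $Y(\T,d)$ be the complex Zariski closure of the set of observed covariance matrices, and let $I(\T,d)$ be its ideal. The branches at a hidden vertex $v$ partition the observed coordinates, and we write $M_v$ for the matrix $M(\A)$ of this partition.

\begin{thm}
\label{thm:ideal}
Suppose that every vertex of $\T$ has degree at most three. Then for all dimensions $d$, the ideal $I(\T,d)$ is generated by the Pfaffians of size $2d_v+2$ of the matrices $M_v$, where $v$ runs over the hidden vertices. Moreover, $Y(\T,d)$ has rational singularities, so it is normal and Cohen--Macaulay.
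\end{thm}

This solves, for all dimensions, the Gaussian counterpart of the problem of finding the ideal of the general Markov model on a binary tree \cite{AR,DK}. It also gives a form of Conjecture \ref{conj:sul} that holds for every tree and every $r$. One has to replace $r$ independent copies of the scalar model by a single model with $r$-dimensional hidden variables.

\begin{cor}
\label{cor:initial}
Let $\T$ be a binary tree with leaves in circular order, and identify $p_{ij}$ with $\sigma_{ij}$ for $i<j$.
\begin{enumerate}
\item If the leaves have dimension $1$ and the hidden vertices have dimension $r$, then $I(\T,d)$ is generated by $in_\omega(I_{2,n}^{\{r\}})$.
\item The equality $in_\omega(I_{2,n}^{\{r\}})=J_\T^{\{r\}}$ holds for all $r$ if and only if $\T$ has at most four cherries.
\end{enumerate}
\end{cor}

Section \ref{sec:patterns} contains the definitions, some examples and an outline of the proof of Theorem \ref{thm:main}. Sections \ref{sec:linkages} and \ref{sec:barriers} compare the rank with linkages and with barriers respectively. Section \ref{sec:trees} proves Theorem \ref{thm:ideal} and Corollary \ref{cor:initial}, and Section \ref{sec:beyond} discusses the limits of these results.

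\section{Patterns, Linkages and Barriers}
\label{sec:patterns}

We treat all of our models at once by writing $\Sigma$ as part of the inverse of a sparse symmetric matrix.

\begin{defn}
A \emph{pattern} is a finite graph $H$ on a vertex set $V$, in which some vertices carry a loop, such that no two loopless vertices are adjacent and the loopless vertices can be matched to distinct neighbors.
\end{defn}

Let $K=(z_{uv})$ be the symmetric matrix with an independent indeterminate for each edge and loop of $H$, and with zeros elsewhere. Let $\ff$ be the field generated over $\cc$ by these indeterminates. The matrix $K$ is invertible, as one sees by keeping only the matching edges and the loops at unmatched vertices. We put $\Sigma=K^{-1}$.

The pattern of an undirected graph is the graph itself with a loop at every vertex. In this case $K$ is the concentration matrix.

A graph $G$ with directed and bidirected edges defines the covariance matrices $(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}$. Here $\Lambda$ is supported on the directed edges, and the positive definite matrix $\Omega$ is supported on the diagonal and the bidirected edges. The pattern of $G$ has a loopless vertex $v$ and a looped vertex $v'$ for each vertex $v$ of $G$. Its edges are $vv'$ for every $v$, together with $vw'$ for every $v\to w$ and $v'w'$ for every $v\leftrightarrow w$. Then we may write
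$$K=\begin{pmatrix}0&B\\B^T&-\Omega\end{pmatrix},\qquad
K^{-1}=\begin{pmatrix}B^{-T}\Omega B^{-1}&B^{-T}\\B^{-1}&0\end{pmatrix}.$$
Replacing $(B,\Omega)$ by $(B\Delta,\Delta\Omega\Delta)$ for an invertible diagonal $\Delta$ preserves the upper left block of $K^{-1}$, and allows us to normalize $B$ to $I-\Lambda$. So that block is the covariance matrix of the model.

In both cases the statistical parameters are Zariski dense in the complex ones. Hence the generic rank of $M(\A)$ on the model is its rank over $\ff$. Hidden variables need no separate treatment, since we simply choose the sets $A_a$ among the observed variables. We will prove Theorem \ref{thm:main} for every pattern and all subsets $A_a\subseteq V$.

\subsection{Linkages and Barriers}

\begin{defn}
An \emph{$\A$-path} is a path in $H$ with one end in $A_a$ and the other end in $A_b$, for some $a\neq b$. A single vertex of $A_a\cap A_b$ is such a path. A \emph{linkage} is a set of vertex-disjoint $\A$-paths such that, after their vertices are deleted, the remaining loopless vertices can still be matched to distinct neighbors.
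\end{defn}

\begin{defn}
\label{def:barrier}
A \emph{barrier} consists of disjoint sets $D,C,P\subseteq V$ and a coloring of $C$ by the colors $1,\dots,k$, such that
\begin{enumerate}
\item every vertex of $A_a$ lies in $D$ or has color $a$, and
\item every vertex of $P$ is loopless and has all of its neighbors in $D\cup C$.
\end{enumerate}
Form a graph $H'$ from $H$ as follows. Delete $D$. Replace each $u\in P$ by $k$ \emph{copies} $u_1,\dots,u_k$, where $u_a$ inherits the edges from $u$ to vertices of color $a$. Finally, delete the edges joining two vertices of $C$ of the same color. For a component $Q$ of $H'$, let $m(Q)$ be the number of its vertices that are copies or lie in $C$. The \emph{capacity} of the barrier is
$$|D|-|P|+\sum_Q\left\lfloor \frac{m(Q)}{2}\right\rfloor .$$
\end{defn}

The next three examples illustrate the three terms of the capacity. We use the undirected form of trek separation \cite{STD}: a minor $\det\Sigma_{I,J}$ vanishes on the model if and only if some set of fewer than $|I|$ vertices meets every path from $I$ to $J$.

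\begin{ex}
\label{ex:tripod}
Take three disjoint observed cliques $A_1,A_2,A_3$ of size $r$, and a hidden clique $D$ of size $r$ joined to all of their vertices. Deleting $D$ and giving $A_a$ the color $a$ is a barrier of capacity $r$, so the matrix \eqref{eq:three} has rank at most $2r$. Where its off-diagonal blocks are invertible, a Schur complement shows that this condition is the symmetry of $\Sigma_{A_3,A_1}\Sigma_{A_2,A_1}^{-1}\Sigma_{A_2,A_3}$. By Theorem \ref{thm:ideal}, the model therefore has codimension $\binom r2$. For $r=2$ and the sets $\{1,2\},\{3,4\},\{5,6\}$, its equation is
\begin{equation}
\label{eq:cubic}
\begin{aligned}
&\sigma_{13}\sigma_{25}\sigma_{46}-\sigma_{13}\sigma_{26}\sigma_{45}-\sigma_{14}\sigma_{25}\sigma_{36}+\sigma_{14}\sigma_{26}\sigma_{35}\\
&\quad-\sigma_{15}\sigma_{23}\sigma_{46}+\sigma_{15}\sigma_{24}\sigma_{36}+\sigma_{16}\sigma_{23}\sigma_{45}-\sigma_{16}\sigma_{24}\sigma_{35}=0.
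\end{aligned}
\end{equation}

No minor of the observed covariance matrix vanishes on this model. Indeed, suppose that $Z$ separates observed sets $I$ and $J$ with $|Z|<|I|=|J|$. Then $I\setminus Z$ and $J\setminus Z$ are nonempty, so $Z\supseteq D$ and no $A_a$ meets both. One of them, say $I\setminus Z$, must lie in a single $A_a$. This gives $|I|\leq r+|Z\setminus D|=|Z|$, a contradiction.
\end{ex}

\begin{ex}
Let $G$ be the undirected prism with triangles $135$ and $246$ and edges $12$, $34$, $56$, and let $\A=(\{1,2\},\{3,4\},\{5,6\})$. With $D=P=\emptyset$, the graph $H'$ consists of the two triangles, so the capacity is $\lfloor3/2\rfloor+\lfloor3/2\rfloor=2$. Thus \eqref{eq:cubic} holds on this model as well. Since $G$ is $3$-connected, every vanishing minor has degree at least four, and the cubic is not in the ideal that these minors generate.
\end{ex}

\begin{ex}
Let $G$ be the collider $1\to3\leftarrow2$ and let $\A=(\{1\},\{2\})$. The only $\A$-path in the pattern is $1,3',2$. It is not a linkage, because it leaves the vertex $3$ without a neighbor. The barrier with $D=\{3'\}$, $C=\{1,2\}$ and $P=\{3\}$ has capacity $0$, in agreement with $\sigma_{12}=0$.
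\end{ex}

\subsection{Outline of the Proof of Theorem \ref{thm:main}}

We express the rank of $M(\A)$ in terms of an alternating form that is linear in the entries of $K$. This form lives on a direct sum of spaces of dimension at most two, one for each vertex. Expanding its Pfaffian produces a linkage.

To produce a barrier, we shrink the space at each vertex for as long as the sum still contains the radical of the form. The vertices whose spaces become zero form $D$, and those whose spaces become lines form $C$. The set $P$ comes from the vertices at which the radical projects onto a plane. The main step is to show that, after these vertices are split, each component has a one-dimensional radical. This is analogous to Gallai's lemma in matching theory.

\section{Linkages and the Generic Rank}
\label{sec:linkages}

Let $\langle\ ,\ \rangle$ be the determinant form on $\ff^2$. Put $\ell_a=(1,t_a)$ and $L_a=\ff\ell_a$, so that $\langle\ell_a,\ell_b\rangle=t_b-t_a$. On $(\ff^2)^V$ we have the nondegenerate alternating form
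\begin{equation}
\label{eq:beta}
\beta(x,y)=\sum_{u,v\in V}z_{uv}\langle x_u,y_v\rangle .
\end{equation}
A \emph{labeling} assigns to each vertex $u$ a \emph{label} $S_u\in\{0,L_1,\dots,L_k,\ff^2\}$. We identify it with the subspace $S=\bigoplus_uS_u$, and we define $\delta(S)$ to be the rank of $\beta$ on $S^\perp$. The restrictions of $\beta$ to $S$ and $S^\perp$ have the same radical $S\cap S^\perp$. Therefore
\begin{equation}
\label{eq:delta}
\delta(S)=2\codim S-2|V|+\rank\beta|_S .
\end{equation}
Let $S^{\A}$ be the labeling in which $S^{\A}_u$ is the intersection of the lines $L_a$ with $u\in A_a$. The empty intersection is $\ff^2$.

\begin{lemma}
\label{lem:gram}
We have $\rank M(\A)=\delta(S^{\A})$. The matrix $M(\A)$ is nonsingular if and only if each vertex lies in at most two of the sets $A_a$ and $\beta$ is nondegenerate on $S^{\A}$.
\end{lemma}

\begin{proof}
For $i\in A_a$, put $g^{a,i}=(\sigma_{ui}\ell_a)_{u\in V}$. Since $\Sigma=K^{-1}$, we have $\beta(g^{a,i},y)=\langle\ell_a,y_i\rangle$. So these vectors span $(S^{\A})^\perp$, and they are independent exactly when no vertex lies in three of the sets. Their Gram matrix is $M(\A)$, because $\beta(g^{a,i},g^{b,j})=(t_b-t_a)\sigma_{ij}$. Both statements follow.
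\end{proof}

\begin{lemma}
\label{lem:linkage}
The rank of $M(\A)$ is twice the maximum number of paths in a linkage.
\end{lemma}

\begin{proof}
The rank of a skew-symmetric matrix is the largest size of a nonsingular principal submatrix. The principal submatrices of $M(\A)$ are the matrices $M(\A')$ with $A'_a\subseteq A_a$ for all $a$.

Suppose that $M(\A')$ is nonsingular of size $2m$, and put $S=S^{\A'}$. Choose a basis of each $S_u$ with entries in $\cc$. By Lemma \ref{lem:gram}, the Pfaffian of $\beta|_S$ is a nonzero polynomial. Choose one of its monomials. It is a multiset of edges and loops with degree $\dim S_u$ at each vertex $u$, where a loop counts twice. Its components are therefore isolated vertices labeled $0$, paths whose ends are labeled by lines, and cycles. Here the cycles include loops and doubled edges.

If we set all indeterminates outside this monomial to zero, the Pfaffian remains nonzero. So the specialized form is nondegenerate on each component. A path on $q\geq2$ vertices carries a space of dimension $2q-2$. If both of its ends had the label $L_a$, this space would contain the isotropic subspace $L_a^q$ of more than half its dimension, which is impossible. Hence the paths and the isolated vertices form $m$ disjoint $\A$-paths. Each remaining loopless vertex can be matched to its successor on its cycle, so we have a linkage.

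Conversely, take a linkage with $m$ paths. For each path choose $a\neq b$ such that it runs from $A_a$ to $A_b$, and put its ends in $A'_a$ and $A'_b$ respectively. Choose a matching as in the definition of a linkage. Specialize to $1$ the indeterminates of the path edges, the matching edges, and the loops at vertices that are neither matched nor on a path. Specialize the others to $0$. The form on $S^{\A'}$ becomes an orthogonal sum, and the summands belonging to loops and matching edges are nondegenerate. A one-vertex path contributes the zero space.

For a path $v_1,\dots,v_q$ from $A_a$ to $A_b$ with $q\geq2$, take as a basis the vectors $\ell_a$ at $v_1,\dots,v_{q-1}$ and the vectors $\ell_b$ at $v_2,\dots,v_q$. Each family spans an isotropic subspace, and the pairing between them is triangular with $t_b-t_a$ on the diagonal. So this summand is nondegenerate too. By Lemma \ref{lem:gram}, the matrix $M(\A')$ is nonsingular of size $2m$.
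\end{proof}

\section{Barriers and the Radical}
\label{sec:barriers}

In this section we delete and split vertices, so we need a slightly larger class of graphs. A \emph{labeled graph} is a graph in which no two loopless vertices are adjacent, together with a labeling $S$. Formula \eqref{eq:beta} defines a form $\beta$ on $S$, with one indeterminate for each edge and loop. We write $N$ for the radical of $\beta|_S$, and put $\pi_u(x)=x_u$ and $N_u=\pi_u(N)$. Deleting a vertex labeled $0$ does not change this form. Neither does deleting an edge whose ends are labeled by the same line.

Suppose that $u$ is a loopless vertex labeled $\ff^2$ whose neighbors are all labeled by lines. To \emph{split} $u$, replace it by copies $u_1,\dots,u_k$. The copy $u_a$ inherits the edges to the neighbors labeled $L_a$, and it receives some label $L_b$ with $b\neq a$. Let $S'$ and $\beta'$ be the new space and form. Projecting $x_u$ along $L_a$ onto the label of $u_a$, for each $a$, gives a linear map $\iota:S\to S'$ with
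\begin{equation}
\label{eq:split}
\beta(x,y)=\beta'(\iota x,\iota y).
\end{equation}
In particular, splitting cannot decrease the rank.

\begin{lemma}
\label{lem:upper}
The rank of $M(\A)$ is at most twice the capacity of any barrier.
\end{lemma}

\begin{proof}
Let $R=V\setminus(D\cup C\cup P)$. Label the vertices of $D$ by $0$, the vertices of color $a$ by $L_a$, and the others by $\ff^2$. This labeling $S$ is contained in $S^{\A}$ and has codimension $2|D|+|C|$. By Lemma \ref{lem:gram} and \eqref{eq:delta},
\begin{equation}
\label{eq:first}
\rank M(\A)\leq\delta(S)=2|D|-2|P|-2|R|+\rank\beta|_S .
\end{equation}
Now delete $D$, split the vertices of $P$, and delete the edges whose ends have the same color. We obtain $H'$. Its form is the orthogonal sum of forms $\beta_Q$, one for each component $Q$, on spaces of dimension $m(Q)+2|R\cap Q|$. An alternating form has even rank, so
\begin{equation}
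\label{eq:second}
\rank\beta|_S\leq\sum_Q\rank\beta_Q\leq2|R|+2\sum_Q\lfloor m(Q)/2\rfloor .
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} prove the lemma.
\end{proof}

To find a barrier for which these inequalities are equalities, we study the radical. The first lemma is a standard property of a generic member of a linear space of matrices; see \cite{Lov89} for the combinatorial use of such spaces.

\begin{lemma}
\label{lem:derivative}
If $uv$ is an edge of a labeled graph, then $\langle x_u,y_v\rangle+\langle x_v,y_u\rangle=0$ for all $x,y\in N$. If $u$ has a loop, then $\dim N_u\leq1$.
\end{lemma}

\begin{proof}
Apply $\partial=\partial/\partial z_{uv}$ to the identity $\beta(x,y)=0$. Since $S$ is defined over $\cc$, it contains $\partial x$ and $\partial y$. Hence $\beta(\partial x,y)=\beta(x,\partial y)=0$, and the stated identity remains. For a loop, the same argument gives $\langle x_u,y_u\rangle=0$.
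\end{proof}

A line $N_u$ may depend on the indeterminates. The next lemma says that only the fixed lines $L_a$ can occur independently at two vertices.

\begin{lemma}
\label{lem:lines}
Let $u,v$ be vertices of a labeled graph, and let $L\subset\ff^2$ be a line with
$$\pi_u(N)=L\qquad\text{and}\qquad\pi_v(N\cap\ker\pi_u)=L.$$
Then $L$ is one of $L_1,\dots,L_k$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. The hypothesis forces $u\neq v$, so there is nothing to prove for one vertex. If $S_u$ is a line, then $L=S_u$ and we are done. So assume that $S_u=\ff^2$, and put $N'=N\cap\ker\pi_u$.

Let $\widetilde N$ be the radical for the graph with $u$ deleted, regarded as a subspace of $S$. It is defined over the subfield $\ff_0$ generated over $\cc$ by the indeterminates that do not involve $u$. For the rest of the proof, $\pi_w$ denotes the restriction of the projection to $\widetilde N$. Put
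$$f=\sum_wz_{uw}\pi_w:\widetilde N\longrightarrow\ff^2,$$
where $w$ runs over the neighbors of $u$ other than $u$ itself. For $x\in S$ and $y\in\widetilde N$ we have $\beta(x,y)=\langle x_u,f(y)\rangle$. It follows that $\ker f=N'$. Taking $x\in N$ shows that the image of $f$ lies in $L$. Also, $\dim\widetilde N$ and $\dim N$ have the same parity, while $\dim N'=\dim N-1$. So $f\neq0$, its image is $L$, and $N'$ is a hyperplane in $\widetilde N$.

It suffices to find a neighbor $w$ with
\begin{equation}
\label{eq:induct}
\pi_w(\widetilde N)=L\qquad\text{and}\qquad\pi_v(\ker\pi_w)=L,
\end{equation}
since the induction hypothesis then applies to the smaller graph over $\ff_0$.

\medskip
\noindent\underline{Case 1}: $N'$ is defined over $\ff_0$.
\medskip

Then $L=\pi_v(N')$ is defined over $\ff_0$ too. The $z_{uw}$ are linearly independent over $\ff_0$, so comparing their coefficients in $f$ shows that each $\pi_w$ vanishes on $N'$ and takes values in $L$. Any neighbor $w$ with $\pi_w\neq0$ satisfies \eqref{eq:induct}.

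\medskip
\noindent\underline{Case 2}: $N'$ is not defined over $\ff_0$.
\medskip

The $2\times2$ minors of $f$ vanish as polynomials in the $z_{uw}$, so every linear combination of the $\pi_w$ has rank at most one. In a linear space of maps of rank at most one, the nonzero maps have a common kernel or a common image. A common kernel would be $N'$ and would be defined over $\ff_0$. Thus the nonzero $\pi_w$ do not all have the same kernel, and they have a common image. This image is $L$, which is therefore defined over $\ff_0$.

The subspace $\pi_v^{-1}(L)$ of $\widetilde N$ is defined over $\ff_0$ and contains the hyperplane $N'$, so it is all of $\widetilde N$. Hence $\pi_v$ has rank one and image $L$. A neighbor $w$ with $\pi_w\neq0$ and $\ker\pi_w\neq\ker\pi_v$ exists, and it satisfies \eqref{eq:induct}.
\end{proof}

Call a labeled graph \emph{reduced} if $N_u\neq0$ for every $u$, and $N_u=L_a$ only when $S_u=L_a$. Call a vertex $u$ \emph{full} if $N_u=\ff^2$.

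\begin{lemma}
\label{lem:edge}
The following hold in a reduced labeled graph.
\begin{enumerate}
\item Let $uv$ be an edge. Suppose either that $S_u=\ff^2$ and $u$ is not full, or that $S_u$ and $S_v$ are distinct lines. Then $N\cap\ker\pi_u=N\cap\ker\pi_v$.
\item A full vertex is loopless, and all of its neighbors are labeled by lines.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the space $N_u$ is a line, so $N'=N\cap\ker\pi_u$ is a hyperplane in $N$. Lemma \ref{lem:derivative} gives $\langle x_v,y_u\rangle=0$ for $x\in N'$ and $y\in N$. Therefore $\pi_v(N')\subseteq N_u$. Equality is excluded in the first case by Lemma \ref{lem:lines}, and in the second case by $S_u\cap S_v=0$. So $\pi_v$ vanishes on $N'$. It does not vanish on $N$, which proves (1).

A full vertex $v$ is loopless by Lemma \ref{lem:derivative}. Each of its neighbors $u$ then has a loop, and so is not full. If $S_u=\ff^2$, then (1) gives $\dim N_v=1$, a contradiction.
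\end{proof}

\begin{lemma}
\label{lem:full}
Splitting a full vertex of a reduced labeled graph preserves the rank of the form, and the resulting labeled graph is reduced.
\end{lemma}

\begin{proof}
We use a fact about Schur complements. If $F$ is skew-symmetric, then the bordered matrix $\left(\begin{smallmatrix}F&E\\-E^T&0\end{smallmatrix}\right)$ has the same rank as $F$ if and only if $E=FZ$ for some $Z$ with $Z^TFZ=0$. The product $Z^TFZ$ is the same for all solutions of $E=FZ$.

Let $u$ be full. By Lemma \ref{lem:edge}, each neighbor $w$ of $u$ has a label $L_{c(w)}$, for which we use the basis vector $\ell_{c(w)}$. The matrix of $\beta|_S$ has the bordered shape above. Here $F$ is the matrix for the graph with $u$ deleted, with entries in the field $\ff_0$ used earlier, and
$$E=\sum_wz_{uw}\,e_w\lambda_w .$$
In this sum $e_w$ is the coordinate column vector of $w$, and $\lambda_w$ is the row vector of the functional $\langle\ell_{c(w)},\cdot\,\rangle$.

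Since $u$ is full, $S$ is spanned by $N$ and the labels of the other vertices. So $\rank\beta|_S=\rank F$, and the columns of $E$ lie in the column space of $F$. Comparing coefficients of the $z_{uw}$ gives $e_w=Fh_w$ for some vectors $h_w$ over $\ff_0$. We may therefore take $Z=\sum_wz_{uw}h_w\lambda_w$. For $w\neq w'$, the coefficient of $z_{uw}z_{uw'}$ in $Z^TFZ=0$ is
$$(h_w^TFh_{w'})\,(\lambda_w^T\lambda_{w'}-\lambda_{w'}^T\lambda_w).$$
We conclude that $h_w^TFh_{w'}=0$ whenever $c(w)\neq c(w')$.

After splitting, the border has one column for each copy $u_a$. This column is a multiple of $FZ_a$, where $Z_a=\sum_{c(w)=a}z_{uw}h_w$. We have just shown that $Z_a^TFZ_b=0$ for $a\neq b$, and for $a=b$ this follows from skew-symmetry. So the rank is still that of $F$.

By \eqref{eq:split} and the equality of ranks, $S'$ is spanned by $\iota(S)$ and the radical of $\beta'$. Hence $\iota(N)$ lies in that radical. The projection of the radical at an old vertex can thus only grow. At each copy of $u$ it is nonzero, because $N_u=\ff^2$. So the new labeled graph is reduced.
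\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:linkage} and \ref{lem:upper}, it remains to find a barrier for which equality holds throughout \eqref{eq:first} and \eqref{eq:second}.

Start with $S=S^{\A}$. Whenever some $N_u$ is contained in a label of codimension one in $S_u$, replace $S_u$ by that label and recompute $N$. Such a step does not change $\delta(S)$. Indeed, $S^\perp$ grows by one dimension, and its radical still contains the old $N$. So the rank of $\beta$ on $S^\perp$ grows by at most one, and this rank is always even. The process stops at a labeling $S$ with $\delta(S)=\rank M(\A)$. Let $D$ be the set of vertices labeled $0$. Let $C$ be the set of vertices labeled by lines, and give the color $a$ to those labeled $L_a$. Deleting $D$ leaves a reduced labeled graph.

Now split full vertices, one at a time, until none is left. This terminates because the number of labels equal to $\ff^2$ decreases. By Lemma \ref{lem:full}, the rank never changes and the graph stays reduced. Let $P$ be the set of vertices that were split. Inductively, copies are adjacent only to vertices of $C$. So Lemma \ref{lem:edge}(2) shows that every vertex of $P$ is loopless and has all of its neighbors in $D\cup C$. Since $S\subseteq S^{\A}$, we have a barrier. For this barrier, \eqref{eq:first} and the first inequality of \eqref{eq:second} are equalities.

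Finally, delete the edges whose ends have the same color to obtain $H'$. There are no full vertices, so Lemma \ref{lem:edge}(1) applies to each remaining edge that is not a loop. Hence the hyperplane $N\cap\ker\pi_u$ is the same for all vertices $u$ of a component $Q$. The projection of $N$ to the coordinates in $Q$ therefore has dimension one. This projection is the radical of $\beta_Q$, so
$$\rank\beta_Q=m(Q)+2|R\cap Q|-1 .$$
As this number is even, it equals $2|R\cap Q|+2\lfloor m(Q)/2\rfloor$. Thus the second inequality of \eqref{eq:second} is an equality as well.
\end{proof}

\section{Vanishing Ideals of Latent Trees}
\label{sec:trees}

A latent tree model is the model of an undirected graph. Each vertex $v$ of $\T$ becomes a clique of size $d_v$, and adjacent cliques are completely joined. Deleting the clique of a hidden vertex $v$ and coloring by branches gives a barrier of capacity $d_v$. So the Pfaffians in Theorem \ref{thm:ideal} lie in $I(\T,d)$. To show that they generate it, we first treat stars and then glue.

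Root $\T$ at any hidden vertex. The Markov property says that $X_v=\Lambda_vX_u+\varepsilon_v$ when $u$ is the parent of $v$, with independent errors $\varepsilon_v$. Let $\Phi_v$ be the covariance matrix of $X_v$. For a leaf $i$ below $v$, let $\Lambda_{i,v}$ be the product of the edge matrices along the path from $v$ to $i$. The covariance of the leaves $i$ and $j$ is
\begin{equation}
\label{eq:param}
\Sigma_{ij}=\Lambda_{i,v}\,\Phi_v\,\Lambda_{j,v}^T,\qquad v\text{ the lowest common ancestor of $i$ and $j$}.
\end{equation}
We may use the $\Phi_v$ as parameters in place of the error covariances $\Phi_v-\Lambda_v\Phi_u\Lambda_v^T$. Hence $Y(\T,d)$ is the closure of the image of \eqref{eq:param}, where the $\Lambda_v$ are arbitrary complex matrices and the $\Phi_v$ are arbitrary complex symmetric matrices. The diagonal blocks $\Sigma_{ii}=\Phi_i$ are free.

We use the following published results. Let $W$ be a complex symplectic space of dimension $2r$. Let $\mathcal R$ be the coordinate ring of $W^n$, and let $\theta_{ij}\in\mathcal R$ be the symplectic product of the $i$th and $j$th vectors.
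\begin{enumerate}
\item[(a)] The invariant ring $\mathcal R^{Sp(W)}$ is generated by the $\theta_{ij}$, and their ideal of relations is generated by the Pfaffians of size $2r+2$. The invariants of vectors and covectors under a general linear group are generated by their pairings \cite{DCP}.
\item[(b)] The $\theta_{ij}$ generate a prime ideal of $\mathcal R$ \cite[Theorem 6.8]{HJPS}. Its variety $\mathcal N_n$, which consists of the tuples spanning an isotropic subspace, has rational singularities \cite{Lor,PTW}.
\item[(c)] The quotient of a complex affine variety with rational singularities by a reductive group has rational singularities \cite{Bou}.
\end{enumerate}
Recall also that a product of varieties with rational singularities has rational singularities.

\begin{lemma}
\label{lem:star}
Theorem \ref{thm:ideal} holds when $\T$ has exactly one hidden vertex.
\end{lemma}

\begin{proof}
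Let $r$ be the hidden dimension. Let $A_1,A_2,A_3$ be the sets of coordinates at the leaves, numbered consecutively from $1$ to $n$, with $A_3=\emptyset$ if there are only two leaves. We omit the free diagonal blocks. Every complex symmetric matrix has the form $gg^T$, so \eqref{eq:param} becomes $\sigma_{ij}=x_i^Tx_j$ with arbitrary $x_i\in\cc^r$, for $i$ and $j$ in different sets.

Let $\mathfrak n\subset\mathcal R$ be generated by the $\theta_{ij}$ with $i$ and $j$ in the same set. By (b), it is the prime ideal of $\mathcal N=\mathcal N_{|A_1|}\times\mathcal N_{|A_2|}\times\mathcal N_{|A_3|}$. The Reynolds operator shows that $\mathfrak n\cap\mathcal R^{Sp(W)}$ is generated in $\mathcal R^{Sp(W)}$ by the same elements, and that $\mathcal R^{Sp(W)}$ maps onto $\cc[\mathcal N]^{Sp(W)}$. Let $J$ be the ideal of Pfaffians of size $2r+2$ of the matrix \eqref{eq:three}. By (a), sending $\sigma_{ij}$ to $\theta_{ij}$ for $i<j$ gives an isomorphism
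$$\cc[\sigma_{ij}: i,j\text{ in different sets}]/J\;\cong\;\cc[\mathcal N]^{Sp(W)}.$$
So $J$ is the prime ideal of the image of $\mathcal N$ under the $\theta_{ij}$. By (b) and (c), its variety has rational singularities.

It remains to identify this image. Every isotropic subspace lies in a Lagrangian subspace, so $\mathcal N$ is the image of a vector bundle over the irreducible variety of triples $(U_1,U_2,U_3)$ of Lagrangians. Up to closure, we may therefore restrict to pairwise transverse triples. For such a triple, $U_3$ is dual to $U_1$, and $U_2$ is the graph of a nondegenerate symmetric form on $U_1$. An orthonormal basis for this form identifies $W$ with $\cc^r\oplus\cc^r$, where the product of $(x,y)$ and $(x',y')$ is $x^Ty'-y^Tx'$, in such a way that
$$U_1=\{(x,0)\},\qquad U_2=\{(x,x)\},\qquad U_3=\{(0,x)\}.$$
In these coordinates $\theta_{ij}=x_i^Tx_j$ for all $i<j$ in different sets. This is the parametrization of the model.
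\end{proof}

Now let $uv$ be an edge between hidden vertices. Let $A$ and $B$ be the sets of observed coordinates on the sides of $u$ and $v$ respectively. Let $\T_u$ be the tree obtained by replacing everything on the side of $v$ by a single leaf. Write $I_u$ for the ideal of its model when this leaf carries the coordinates $B$. Define $\T_v$ and $I_v$ in the same way. The next lemma adapts an argument that Draisma and Kuttler gave for discrete models \cite{DK}.

\begin{lemma}
\label{lem:glue}
We have $I(\T,d)=I_u+I_v$. If the models on $\T_u$ and $\T_v$ have rational singularities for all dimensions of the new leaves, then so does $Y(\T,d)$.
\end{lemma}

\begin{proof}
Root $\T$ at $u$. Stack the matrices $\Lambda_{i,u}$ for the leaves on the side of $u$ into a matrix $\Lambda_A$, and stack the matrices $\Lambda_{j,v}$ on the other side into $\Lambda_B$. Then $\Sigma_{A,B}=\Lambda_A\Psi\Lambda_B^T$ with $\Psi=\Phi_u\Lambda_v^T$. The matrix $\Lambda_v$ occurs nowhere else in \eqref{eq:param}, and $\Phi_u$ is generically invertible. So we may regard $\Psi$ as an arbitrary $d_u\times d_v$ matrix. The pairs $(\Sigma_{A,A},\Lambda_A)$ and $(\Sigma_{B,B},\Lambda_B)$ depend on disjoint sets of the remaining parameters.

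Put $l=\max(d_u,d_v)$. Let $W_u$ be the space of pairs consisting of a symmetric $|A|\times|A|$ matrix and an $|A|\times l$ matrix. Let $Y_u\subseteq W_u$ be the closure of the set of pairs $(\Sigma_{A,A},\Lambda_AG)$, where $G$ is an arbitrary $d_u\times l$ matrix. Apart from one free diagonal block, this is the model on $\T_u$ whose new leaf has dimension $l$. Define $Y_v\subseteq W_v$ likewise. Every $\Psi$ can be written as $GG'^T$, so $Y(\T,d)$ is the closure of the image of $Y_u\times Y_v$ under
$$\mu\big((\Sigma',F),(\Sigma'',F')\big)=\begin{pmatrix}\Sigma'&FF'^T\\F'F^T&\Sigma''\end{pmatrix}.$$
Since $l\geq d_u$, every $d_u\times|B|$ matrix has the form $GF'^T$. Hence the ideal of $\mu(Y_u\times W_v)$ is $I_u$. Similarly, the ideal of $\mu(W_u\times Y_v)$ is $I_v$.

The group $\Gamma=GL_l$ acts by $(F,F')\mapsto(Fg,F'g^{-T})$ and preserves $Y_u$ and $Y_v$. By (a), the pullback $\mu^*$ maps onto $\cc[W_u\times W_v]^\Gamma$. Let $J_u$ and $J_v$ be the ideals of $Y_u\times W_v$ and $W_u\times Y_v$. The ideal of $Y_u\times Y_v$ is $J_u+J_v$, and the Reynolds operator gives $(J_u+J_v)^\Gamma=J_u^\Gamma+J_v^\Gamma$. Taking preimages under the surjection $\mu^*$, we obtain $I(\T,d)=I_u+I_v$. We also obtain $\cc[Y(\T,d)]\cong\cc[Y_u\times Y_v]^\Gamma$, so the last statement follows from (c).
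\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Use induction on the number of hidden vertices, starting from Lemma \ref{lem:star}. In Lemma \ref{lem:glue}, each hidden vertex $w$ of $\T$ is a hidden vertex of exactly one of $\T_u$ and $\T_v$, and it has the same matrix $M_w$ there. Both statements therefore pass from $\T_u$ and $\T_v$ to $\T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:initial}]
The ideal $in_\omega(I_{2,n}^{\{r\}})$ is generated by the initial forms of the Pfaffians of size $2r+2$ of the generic skew-symmetric matrix. This is \cite[Corollary 2.3]{Long}, a consequence of the Gr\"obner basis of Jonsson and Welker \cite{JW}. Here an initial form is the sum of the terms of maximum weight.

Let $U$ be a set of $2r+2$ leaves. Call a hidden vertex \emph{central} if each of its three branches contains at most $r+1$ elements of $U$. Such a vertex is found by walking into a branch with more than $r+1$ elements for as long as there is one. A perfect matching of $U$ with no pair inside a branch at $v$ exists exactly when $v$ is central. In particular, the Pfaffian of $M_v$ on $U$ is zero if $v$ is not central.

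Suppose that $v$ is central. The weight of a perfect matching of $U$ is the sum, over the edges $e$ of $\T$, of the length of $e$ times the number of pairs that $e$ separates. That number is at most the number of elements of $U$ on the side of $e$ away from $v$. Equality holds for all $e$ if and only if no pair lies inside a branch at $v$. So the initial form of the Pfaffian on $U$ is obtained by setting $p_{ij}=0$ within each branch.

The branches are intervals in the circular order. If one of them wraps around from $n$ to $1$, change the signs of the rows and columns in its part ending at $n$. The matrix then has the form \eqref{eq:three} after reordering. Thus the initial form is a nonzero multiple of the Pfaffian of $M_v$ on $U$. The two ideals in (1) therefore have the same generators, by Theorem \ref{thm:ideal}.

For (2), a tree with five or more cherries fails for $r=2$ by \cite[Theorem 1.3]{Long}. The inclusion $in_\omega(I_{2,n}^{\{r\}})\subseteq J_\T^{\{r\}}$ always holds \cite{SS}. So by (1), it suffices to show that for at most four cherries, a generic point of the model lies in the $r$-secant variety of $V(J_\T)$.

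A binary tree with $n\geq4$ leaves and $c$ cherries has $c-2$ hidden vertices that are not adjacent to a leaf. In our case, we can therefore choose a set $O$ of one or two hidden vertices that contains all such vertices. Root $\T$ in $O$. For generic parameters, changes of basis make the matrices on the interior edges equal to the identity, so that \eqref{eq:param} reads $\sigma_{ij}=x_i^T\Phi_vx_j$. Two generic symmetric forms are simultaneously diagonalizable. So we may assume that $\Phi_v$ is diagonal for $v\in O$, and that no $x_i$ has a zero coordinate.

Every other hidden vertex $v$ has two children, one of which is a leaf $i$. Then $\Phi_v$ enters only through $\Phi_vx_i$, and we replace it by the diagonal matrix with the same value on $x_i$. Now all $\Phi_v$ are diagonal. Hence $(\sigma_{ij})_{i<j}$ is a sum of $r$ points of the scalar model, and these lie in $V(J_\T)$ by (1) with $r=1$.
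\end{proof}

\section{Beyond Binary Trees}
\label{sec:beyond}

Lemma \ref{lem:glue} makes no assumption on degrees. For any tree, it expresses $I(\T,d)$ as a sum of ideals of stars, one for each hidden vertex. A star is a factor analysis model whose errors are correlated within blocks. Some bound on the degree is needed in Theorem \ref{thm:ideal}. For five scalar leaves and a hidden vertex of dimension two, $M_v$ has no Pfaffian of size six, but the model is the pentad hypersurface \cite{DSS}.

We have not determined which trees satisfy Conjecture \ref{conj:sul} for a given $r\geq3$, the subject of \cite[Conjecture 5.5]{Long}. By the proof of Corollary \ref{cor:initial}, equality holds exactly when a generic array $(x_i^T\Phi_vx_j)$ has another such representation in which every $\Phi_v$ is diagonal.

Finally, the rank in Theorem \ref{thm:main} can be computed with high probability by evaluating $M(\A)$ at random parameters. A linkage and a barrier of equal value then certify the answer. For undirected graphs, a maximum linkage can be found in deterministic polynomial time by linear matroid matching \cite[Chapter 73]{Sch}. We do not know such an algorithm for general patterns.

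\begin{thebibliography}{99}

\bibitem{AR} E.~S. Allman and J.~A. Rhodes. Phylogenetic ideals and varieties for the general Markov model. \emph{Adv. in Appl. Math.}, 40:127--148, 2008.

\bibitem{Bou} J.-F. Boutot. Singularit\'es rationnelles et quotients par les groupes r\'eductifs. \emph{Invent. Math.}, 88:65--68, 1987.

\bibitem{DCP} C.~De Concini and C.~Procesi. A characteristic free approach to invariant theory. \emph{Adv. Math.}, 21:330--354, 1976.

\bibitem{DK} J.~Draisma and J.~Kuttler. On the ideals of equivariant tree models. \emph{Math. Ann.}, 344:619--644, 2009.

\bibitem{DST} J.~Draisma, S.~Sullivant, and K.~Talaska. Positivity for Gaussian graphical models. \emph{Adv. in Appl. Math.}, 50:661--674, 2013.

\bibitem{DRW} M.~Drton, E.~Robeva, and L.~Weihs. Nested covariance determinants and restricted trek separation in Gaussian graphical models. \emph{Bernoulli}, 26:2503--2540, 2020.

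\bibitem{DSS} M.~Drton, B.~Sturmfels, and S.~Sullivant. Algebraic factor analysis: tetrads, pentads and beyond. \emph{Probab. Theory Related Fields}, 138:463--493, 2007.

\bibitem{HJPS} M.~Hochster, J.~Jeffries, V.~Pandey, and A.~K. Singh. When are the natural embeddings of classical invariant rings pure? \emph{Forum Math. Sigma}, 11:e67, 2023.

\bibitem{JW} J.~Jonsson and V.~Welker. A spherical initial ideal for Pfaffians. \emph{Illinois J. Math.}, 51:1397--1407, 2007.

\bibitem{KW} R.~W. Kenyon and D.~B. Wilson. Combinatorics of tripartite boundary connections for trees and dimers. \emph{Electron. J. Combin.}, 16:R112, 2009.

\bibitem{Long} C.~Long. Initial ideals of Pfaffian ideals. arXiv:1610.06524, 2016.

\bibitem{Lor} A.~C. L\H{o}rincz. On the collapsing of homogeneous bundles in arbitrary characteristic. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 56, 2023.

\bibitem{Lov80} L.~Lov\'asz. Matroid matching and some applications. \emph{J. Combin. Theory Ser. B}, 28:208--236, 1980.

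\bibitem{Lov89} L.~Lov\'asz. Singular spaces of matrices and their application in combinatorics. \emph{Bol. Soc. Brasil. Mat.}, 20:87--99, 1989.

\bibitem{Mad} W.~Mader. \"Uber die Maximalzahl kreuzungsfreier $H$-Wege. \emph{Arch. Math.}, 31:387--402, 1978.

\bibitem{PTW} V.~Pandey, Y.~Tarasova, and U.~Walther. On the natural nullcones of the symplectic and general linear groups. arXiv:2310.01816, 2023.

\bibitem{RS} E.~Robeva and J.-B. Seby. Multi-trek separation in linear structural equation models. arXiv:2001.10426, 2020.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SpS} D.~Speyer and B.~Sturmfels. The tropical Grassmannian. \emph{Adv. Geom.}, 4:389--411, 2004.

\bibitem{SD} N.~Sturma and M.~Drton. Trek-based parameter identification for linear causal models with arbitrarily structured latent variables. arXiv:2507.18170, 2025.

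\bibitem{SS} B.~Sturmfels and S.~Sullivant. Combinatorial secant varieties. \emph{Pure Appl. Math. Q.}, 2:867--891, 2006.

\bibitem{Sul} S.~Sullivant. Algebraic geometry of Gaussian Bayesian networks. \emph{Adv. in Appl. Math.}, 40:482--513, 2008.

\bibitem{STD} S.~Sullivant, K.~Talaska, and J.~Draisma. Trek separation for Gaussian graphical models. \emph{Ann. Statist.}, 38:1665--1685, 2010.

\end{thebibliography}

\end{document}
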